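\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bout}{B^{\mathrm{out}}}

\title{A Simpler Parallel Algorithm for the\\ Minimum Cost Submodular Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum cost submodular cover problem (MinSMC) asks for a cheapest subset of an $m$-element ground set on which a monotone, integer-valued, submodular function $f$ reaches a target $k$. Ran, Zhang and Tang gave a parallel algorithm with approximation ratio $\frac{H(\min\{\Delta,k\})}{1-5\eps}$, success probability $1-3\eps$, and $O\big(\frac{\log (km)\log k\,(\log m+\log\log (mk))}{\eps^4}\big)$ adaptive rounds, where $\Delta$ is the largest value of a singleton and $H$ is the harmonic number. We obtain this guarantee from a simpler algorithm, whose whole analysis consists of three short lemmas and Markov's inequality. The algorithm repeatedly adds a prefix of a random order in which elements are drawn with probability inversely proportional to their costs. It always returns a feasible set, and it uses only $O\big(\frac{\log m\log(k/\eps)}{\eps^2}\big)$ rounds.
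\end{abstract}

\noindent\textbf{Keywords:} submodular cover; adaptive complexity; parallel algorithm; random order.

\section{Introduction}

Many selection tasks in machine learning call for reaching a prescribed level of quality as cheaply as possible, where quality has diminishing returns. Choosing a representative summary of a large data set is a standard example \citep{MKBK}. Such tasks are instances of \emph{minimum cost submodular cover} (MinSMC): for a monotone submodular function $f$ with nonnegative integer values on the subsets of an $m$-element set $V$, positive costs $c(v)$, and an integer $k\le f(V)$, minimize $c(B)=\sum_{v\in B}c(v)$ subject to $f(B)\ge k$. \citet{Wolsey} proved that the greedy algorithm has approximation ratio $H(\Delta)=1+\frac12+\dots+\frac1\Delta$, where $\Delta=\max_{v\in V}f(\{v\})$.

The greedy algorithm chooses one element at a time, so it may need $m$ adaptive rounds of queries to $f$ (Definition~\ref{def:round}). The main theorem of \citet{RZT} says that almost the same ratio can be reached in polylogarithmically many rounds. Their proof uses two layers of buckets, a sampling procedure that guesses the size of a nearly independent set, a case analysis that regroups the chosen sets, and a reduction that bounds the ratio between costs. This paper gives a short proof that needs none of these steps.

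\subsection{Related Works}

\citet{BS} began the study of adaptive complexity in submodular optimization. For MinSMC with unit costs, \citet{FMZ} obtained an $O(\log k)$-approximation in $O(\log(m\log k)\log k)$ rounds. \citet{RZT} handled general costs and a ratio close to $H(\Delta)$, and we know of no other proof of their result. Parallel algorithms for the special case of set cover are due to \citet{Berger}, \citet{RV}, \citet{BPT} and, with unit costs, \citet{DDLM}. Table~\ref{tab} compares the bounds for MinSMC.

Our method is closest to two papers on submodular \emph{maximization}. \citet{BRS} introduced \emph{adaptive sequencing}: put the candidates that pass a threshold in uniformly random order, and add the shortest prefix after which an $\eps$-fraction of them no longer pass. With unit costs, the two loops of our Algorithm~\ref{alg} are theirs, with the matroid constraint dropped and a different range of thresholds. \citet{Amanatidis} extended adaptive sequencing to elements with costs. They keep the order uniform and measure the $\eps$-fraction by cost, so their number of rounds per threshold depends on the ratio of the largest cost to the smallest.

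\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
\textbf{Reference} & \textbf{Ratio} & \textbf{Adaptive rounds}\\
\hline
\citet{Wolsey} & $H(\Delta)$ & up to $m$\\
\citet{FMZ}, unit costs & $O(\log k)$ & $O(\log(m\log k)\log k)$\\
\citet{RZT} & $\frac{H(\min\{\Delta,k\})}{1-5\eps}$ & $O\big(\frac{\log (km)\log k\,(\log m+\log\log (mk))}{\eps^4}\big)$\\
Theorem~\ref{thm:main} & $\frac{H(\min\{\Delta,k\})}{(1-\eps)^4}$ & $O\big(\frac{\log m\log(k/\eps)}{\eps^2}\big)$\\
\hline
\end{tabular}
\caption{Guarantees for MinSMC.}\label{tab}
\end{table}

\subsection{Our contributions and technical overview}

We prove the guarantee of \citet{RZT} in full (Corollary~\ref{cor}), with a slightly better ratio, any desired success probability, and a logarithmic factor fewer rounds (Theorem~\ref{thm:main}). Their theorem is phrased in terms of their own algorithm. We reach its guarantee with a different algorithm and do not reanalyze theirs. The proof is self-contained.

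\medskip\noindent\textbf{The idea behind the proof.}
We offer a price per unit of marginal profit and raise it geometrically. An element is \emph{affordable} if its marginal profit, at this price, pays for its cost. We apply adaptive sequencing to the affordable elements, but draw each with probability proportional to $1/c(v)$. Every candidate then contributes the same amount to the expected cost of a draw. Every candidate that is still affordable contributes at least that amount to the expected payment. Hence a single quantity, the \emph{number} of affordable elements, controls both cost and progress. While this number has dropped by less than an $\eps$-fraction, the next draw nearly pays for itself in expectation. Once it has dropped by that much, the round has done its job.

The ingredients have earlier sources. Drawing with probability inversely proportional to cost goes back at least to the vertex cover algorithm of \citet{Pitt}. The draw-by-draw conditioning in Lemma~\ref{lem:cost} follows \citet{BRS} and \citet{Amanatidis}. Lemma~\ref{lem:pay} is a version of the charging arguments of \citet{Chvatal} and \citet{Wolsey}. The scale $\gamma$ in our algorithm appears in the preprocessing of \citet{RZT}. Our contribution is to put inverse-cost sampling into adaptive sequencing and to show that this yields a short analysis of MinSMC.

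\medskip
Section~\ref{sec:alg} describes the algorithm and bounds its expected cost. Section~\ref{sec:main} derives the main theorem, and Section~\ref{sec:end} closes with some remarks.

\section{The Parallel Algorithm and Its Analysis}\label{sec:alg}

\subsection{Preliminaries}

For a set function $f$ on $V$, write $f_B(P)=f(B\cup P)-f(B)$ for the \emph{marginal profit} of $P$ over $B$, and abbreviate $f_B(\{v\})$ to $f_B(v)$.

\begin{definition}[Monotone submodular function]
The function $f$ is \emph{monotone submodular} if $0\le f_{B'}(v)\le f_B(v)$ whenever $B\subseteq B'\subseteq V$ and $v\in V$.
\end{definition}

\begin{definition}[Adaptive rounds]\label{def:round}
An algorithm uses $R$ \emph{adaptive rounds} if it submits its queries for values of $f$ in $R$ batches of polynomial size, each batch being chosen from the costs, the random choices, and the answers to earlier batches.
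\end{definition}

Fix an instance of MinSMC with optimal cost $\opt$. We assume $m,k\ge2$ and $f(\emptyset)<k$, since otherwise querying $\emptyset$ and the singletons solves the problem exactly. Put
\[
g(B)=\min\{f(B),k\},\qquad d=\min\{\Delta,k\}\ge 1 .
\]
The truncation $g$ is again monotone submodular, and each $g_B(v)$ is an integer between $0$ and $d$. A set $U$ is feasible exactly when $g(U)=k$. By submodularity, for every $B\subseteq V$,
\begin{equation}\label{eq:residual}
k-g(B)=g_B(U)\le\sum_{v\in U}g_B(v)\qquad\text{if $U$ is feasible.}
\end{equation}

\begin{definition}[Affordable elements]
For $B\subseteq V$ and a price $p>0$, the set of \emph{affordable} elements is
$A_p(B)=\{v\in V: c(v)\le p\,g_B(v)\}$.
\end{definition}

Marginal profits can only decrease, and an element already chosen has marginal profit zero and positive cost. Therefore
\begin{equation}\label{eq:shrink}
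A_p(B\cup P)\subseteq A_p(B)\setminus P\qquad\text{for all }B,P\subseteq V.
\end{equation}

\subsection{Design of Algorithm~\ref{alg}}

Algorithm~\ref{alg} has a parameter $0<\eps<1$. It runs through phases $j=0,\dots,L$, and phase $j$ adds elements until none is affordable at price $p_j$. We call one pass through the while loop an \emph{iteration}. The index $t$ in line~\ref{line:stop} exists because $A_p(B\cup A)=\emptyset$ by \eqref{eq:shrink}, and $t\ge1$ because $A_p(B)=A\neq\emptyset$.

\begin{algorithm}[ht]
\caption{Rising-Price$(V,g,c,k,\eps)$}\label{alg}
\begin{algorithmic}[1]
\State $\gamma\gets$ the least number such that $\{v\in V: c(v)\le\gamma\}$ is feasible
\State $L\gets\lceil\eps^{-1}\ln(k/\eps)\rceil$ and $B\gets\emptyset$
\For{$j=0,1,\dots,L$}
  \State $p\gets p_j:=(1-\eps)^{L-j}\gamma$
  \While{$A:=A_p(B)$ is nonempty}
    \State\label{line:order}\parbox[t]{0.8\linewidth}{draw the elements $x_1,\dots,x_{|A|}$ of $A$ without replacement, each draw choosing a remaining element $v$ with probability proportional to $1/c(v)$\strut}
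    \State\label{line:stop}$t\gets\min\{i: |A_p(B\cup P_i)|\le(1-\eps)|A|\}$, where $P_i=\{x_1,\dots,x_i\}$ and $P_0=\emptyset$
    \State $B\gets B\cup P_t$
  \EndWhile
\EndFor
\State \Return $\Bout:=B$
\end{algorithmic}
\end{algorithm}

Line~\ref{line:order} makes no queries. It can be carried out in parallel by sorting $A$ in increasing order of $c(v)\xi_v$, for independent standard exponential variables $\xi_v$.

\subsection{Performance analysis}

The first lemma settles feasibility and the number of rounds, whatever the random choices are.

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg} always returns a feasible set. It uses at most $1+(L+1)(1+\eps^{-1}\ln m)$ rounds, each of $O(m^2)$ queries.
\end{lemma}

\begin{proof}
One initial round evaluates $g$ on $\emptyset$, on the singletons, and on the sets $\{v: c(v)\le c(u)\}$ for $u\in V$. This gives $\gamma$ and every $A_p(\emptyset)$. Each iteration then takes one round, which evaluates $g(B\cup P_i)$ and $g(B\cup P_i\cup\{v\})$ for all $i$ and $v$. The answers give $t$, and also the affordable elements for the updated $B$ at every price.

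Within a phase, each iteration multiplies $|A|$ by at most $1-\eps$. At the start of the $s$-th iteration of a phase we thus have $1\le|A|\le e^{-\eps(s-1)}m$, so $s\le1+\eps^{-1}\ln m$. This proves the bound on rounds.

The last price is $\gamma$, so $A_\gamma(\Bout)=\emptyset$. Every $v$ with $c(v)\le\gamma$ therefore has $g_{\Bout}(v)<c(v)/\gamma\le1$, and hence $g_{\Bout}(v)=0$ by integrality. These elements form a feasible set, so \eqref{eq:residual} gives $g(\Bout)=k$.
\end{proof}

To bound the cost, we imagine paying the current price for every unit by which $g(B)$ grows. Let $W$ be the total \emph{payment}, that is, the sum of $p\,g_B(P_t)$ over all iterations. The next lemma shows that, in expectation, the payment nearly covers the cost.

\begin{lemma}\label{lem:cost}
$(1-\eps)\,\E[c(\Bout)]\le\E[W]$.
\end{lemma}

\begin{proof}
Consider one iteration and condition on everything before it, so that $p$, $B$ and $A$ are fixed. By telescoping,
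\begin{equation}\label{eq:surplus}
p\,g_B(P_t)-(1-\eps)c(P_t)=\sum_{i=0}^{|A|-1}\mathbf 1[i<t]\,Y_i,
\qquad\text{where } Y_i=p\,g_{B\cup P_i}(x_{i+1})-(1-\eps)c(x_{i+1}).
\end{equation}
Whether $i<t$ is determined by $x_1,\dots,x_i$. Condition on values of $x_1,\dots,x_i$ for which $i<t$, and put $Z=\sum_{v\in A\setminus P_i}1/c(v)$. Then $x_{i+1}$ equals $v\in A\setminus P_i$ with probability $1/(Zc(v))$, so
\[
\E[Y_i\mid x_1,\dots,x_i]
=\frac1Z\sum_{v\in A\setminus P_i}\left(\frac{p\,g_{B\cup P_i}(v)}{c(v)}-(1-\eps)\right)
\ge\frac{|A_p(B\cup P_i)|-(1-\eps)|A|}{Z}>0 .
\]
The first inequality holds because the ratios $p\,g_{B\cup P_i}(v)/c(v)$ are nonnegative, and are at least $1$ on $A_p(B\cup P_i)$, which lies in $A\setminus P_i$ by \eqref{eq:shrink}. The second holds because $i<t$.

Thus \eqref{eq:surplus} has nonnegative expectation given the past. The number of iterations is bounded by Lemma~\ref{lem:rounds}, and we count an iteration that does not take place as zero. Summing over the iterations gives $\E[W-(1-\eps)c(\Bout)]\ge0$.
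\end{proof}

The payment, in turn, obeys the greedy bound in every run.

\begin{lemma}\label{lem:pay}
$W\le H(d)\,\opt/(1-\eps)^2$.
\end{lemma}

\begin{proof}
Let $A^*$ be an optimal solution. List the numbers $c(v)/i$, for $v\in A^*$ and $1\le i\le d$, with multiplicity, as $w_1\ge w_2\ge\cdots$. Their sum is $H(d)\,\opt$.

For an integer $r\ge 1$, say that \emph{unit $r$ is bought} in the phase in which $k-g(B)$ falls from at least $r$ to below $r$. Each unit is bought at most once, and $W$ is the sum of the prices at which the units are bought.

Suppose that unit $r$ is bought in phase $j\ge1$, and let $B$ be the set at the end of phase $j-1$. Since $A_{p_{j-1}}(B)=\emptyset$, we have $c(v)/i>p_{j-1}$ whenever $v\in A^*$ and $1\le i\le g_B(v)$. By \eqref{eq:residual}, the number of such pairs $(v,i)$ is
\[
\sum_{v\in A^*}g_B(v)\ge k-g(B)\ge r .
\]
So at least $r$ entries of the list exceed $p_{j-1}$, which means that $w_r>p_{j-1}=(1-\eps)p_j$. Summing over $r$, the phases $j\ge1$ pay at most $H(d)\,\opt/(1-\eps)$ in total.

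Phase $0$ pays at most $kp_0\le ke^{-\eps L}\gamma\le\eps\gamma$. Also $\gamma\le\opt$, because $\{v:c(v)\le\opt\}$ contains $A^*$ and is therefore feasible. As $H(d)\ge1$,
\[
W\le\Big(\eps+\frac{H(d)}{1-\eps}\Big)\opt\le\frac{1+\eps}{1-\eps}\,H(d)\,\opt\le\frac{H(d)\,\opt}{(1-\eps)^2}.\qedhere
\]
\end{proof}

\section{The Final Step: From Expected Cost to High Probability}\label{sec:main}

It remains to apply the standard device of independent repetition. Given $0<\delta<1$, the final algorithm runs $N=\lceil\eps^{-1}\ln(1/\delta)\rceil$ independent copies of Algorithm~\ref{alg} side by side and returns the cheapest of their outputs.

\begin{theorem}\label{thm:main}
Let $0<\eps,\delta<1$. The final algorithm always returns a feasible set and always stops within $O(\eps^{-2}\log m\log(k/\eps))$ adaptive rounds, each of $O(Nm^2)$ queries. With probability at least $1-\delta$, its output costs at most
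\[
\frac{H(\min\{\Delta,k\})}{(1-\eps)^4}\,\opt .
\]
\end{theorem}

\begin{proof}
The copies share their rounds, so the claims about feasibility, rounds and queries follow from Lemma~\ref{lem:rounds}. By Lemmas~\ref{lem:cost} and~\ref{lem:pay}, the output of each copy has expected cost at most $H(d)\,\opt/(1-\eps)^3$. By Markov's inequality, its cost exceeds $H(d)\,\opt/(1-\eps)^4$ with probability at most $1-\eps$. This happens to all $N$ copies with probability at most $(1-\eps)^N\le e^{-\eps N}\le\delta$.
\end{proof}

\begin{corollary}[The guarantee of \citealp{RZT}]\label{cor}
For every $0<\eps<1/5$, there is an algorithm for MinSMC that uses $O\big(\frac{\log (km)\log k\,(\log m+\log\log (mk))}{\eps^4}\big)$ adaptive rounds and has approximation ratio at most $\frac{H(\min\{\Delta,k\})}{1-5\eps}$ with probability at least $1-3\eps$.
\end{corollary}

\begin{proof}
Take $\delta=3\eps$ in Theorem~\ref{thm:main}, and note that $(1-\eps)^4\ge1-4\eps>1-5\eps$. Since $k\ge 2$, we have $\ln(k/\eps)\le\ln k+1/\eps=O(\eps^{-1}\log k)$. The number of rounds is therefore $O(\eps^{-3}\log m\log k)$, which is within the stated bound.
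\end{proof}

\section{Conclusion and Discussion}\label{sec:end}

Drawing elements with probability inversely proportional to cost lets the counting argument of adaptive sequencing work unchanged for arbitrary costs. This gives a ratio arbitrarily close to $H(\min\{\Delta,k\})$ for MinSMC in $O(\log m\log k)$ rounds when $\eps$ is fixed.

The quadratic number of queries per round is not essential. By \eqref{eq:shrink}, $|A_p(B\cup P_i)|$ is nonincreasing in $i$, so $t$ can be found by binary search, as in \citet{BRS}. The output is unchanged, each copy makes only $O(m)$ queries per round, and the number of rounds becomes $O(\eps^{-2}\log^2m\log(k/\eps))$. This is still within the bound of Corollary~\ref{cor}. We leave open whether the same ratio can be reached with a single logarithmic factor in the number of rounds.

\end{document}
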